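\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{On the rationality problem for the moduli of curves of genus 7 and 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\MM_7\times\PP^6$ and $\MM_8\times\PP^6$ are rational. In particular, in these two genera the projectivized Hodge bundle and the moduli space of K3 surfaces with a hyperplane section are rational. The rationality of $\MM_7$ and $\MM_8$ themselves is not settled here.
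\end{abstract}
\maketitle

\section{Introduction}
By the work of Igusa, Shepherd-Barron and Katsylo, the moduli space $\MM_g$ of complex curves of genus $g$ is rational for $g\leq 6$ (see \cite{Ve} for references). In the next two genera Mukai \cite{Mu8,Mu7} identified $\MM_g$ birationally with the quotient of a Grassmannian by a simple group. The following question is still open.

\begin{pro}\label{problem}
Are $\MM_7$ and $\MM_8$ rational? More generally, for which $n$ is $\MM_g\times\PP^n$ rational when $g=7,8$?
\end{pro}

The closest result is that of \cite{SR}, where $\MM_g$ is shown to be stably rational for $g\leq 10$, with explicit values of $n$. The table compares these values with ours.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$g$ & $\dim\MM_g$ & birational model & $n$ in \cite{SR} & $n$ in this note\\
\hline
$7$ & $18$ & $G(7,16)/PSO(10)$ & $116$ & $6$\\
\hline
$8$ & $21$ & $G(8,15)/PGL(6)$ & $56$ & $6$\\
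\hline
\end{tabular}
\end{center}

This is only a partial answer to Problem \ref{problem}, since we do not reach $n=0$. The value $n=6$ is however small enough to decide the rationality problem for the classical projective bundles over $\MM_7$ and $\MM_8$. We do this in section \ref{applications}.

The factor $\PP^6$ has a geometric meaning. In genus 7 it parametrizes the hyperplane sections of the canonical curve, and in genus 8 the K3 surfaces containing it. Forgetting the curve gives a second fibration, whose generic fiber is a Severi--Brauer variety. We replace this fiber by a birational one whose points reduce the acting group to a parabolic subgroup. What remains is a linear representation of $SO(4)$ or $PGL(2)$.

The subgroup $SL(2)$ and the decomposition of $\bigwedge^2\CC^6$ that we need in genus 8 were used by Kapustka \cite{Ka} to describe the projection of a nodal hyperplane section of $LG(3,6)$. The open orbits that occur belong to the classification of Sato and Kimura \cite{SK}.

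\section{Statements}
We work over $\CC$. The symbol $\sim$ denotes birational equivalence, and $X/G$ is a model of the field $\CC(X)^G$. We write $\PP(E)$ for the space of lines in $E$, and $G(k,E)$ and $F(k,l,E)$ for the varieties of subspaces and of flags of the indicated dimensions.

\begin{thm}\label{main}
The varieties $\MM_7\times\PP^6$ and $\MM_8\times\PP^6$ are rational.
\end{thm}

Put $G_7=PSO(10)$ and let $\Delta_7$ be a half-spin representation of $Spin(10)$, which has dimension 16. Let $V$ be a vector space of dimension 6, and put $G_8=PGL(V)$ and $\Delta_8=\bigwedge^2V$. Theorem \ref{main} is an immediate consequence of the following three statements.

\begin{prop}\label{exchange}
There are birational equivalences
\begin{align*}
\MM_7\times\PP^6&\sim \big(F(1,6,\Delta_7)/G_7\big)\times\PP^4,\\
\MM_8\times\PP^6&\sim \big(G(9,\Delta_8)\times G(2,V)\big)/G_8 .
\end{align*}
\end{prop}

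\begin{prop}\label{seven}
The $20$-dimensional variety $F(1,6,\Delta_7)/G_7$ is rational.
\end{prop}

\begin{prop}\label{eight}
The $27$-dimensional variety $\big(G(9,\Delta_8)\times G(2,V)\big)/G_8$ is rational.
\end{prop}

\section{Quotients, Mukai models and twisted Grassmannians}
In this section we collect the facts needed in the proofs.

\subsection{Quotients}
We use two standard tools, for which we refer to \cite{BK,Do}.

The first is the slice method. Suppose that $X\dashrightarrow G/H$ is an equivariant rational map with irreducible fiber $X_0$ over the base point. Then $X/G\sim X_0/H$.

The second is the no-name lemma. Suppose that $G$ acts generically freely on $X$ and that $\mathcal E$ is a $G$-linearized vector bundle of rank $r$. Then
$$\mathcal E/G\sim (X/G)\times\CC^r,\qquad \PP(\mathcal E)/G\sim (X/G)\times\PP^{r-1}.$$
In particular, a representation has a rational quotient as soon as it has a generically free direct summand with a rational quotient.

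\subsection{Linear sections}
For $g=7,8$ let $\Sigma_g\subset\PP(\Delta_g)$ be the closed orbit of $G_g$, so that $\Sigma_7=OG(5,10)$ and $\Sigma_8=G(2,6)$. These varieties are arithmetically Cohen--Macaulay, of degrees 12 and 14. The quadrics containing $\Sigma_g$ form an irreducible representation $I_g$, of dimension 10 and 15 respectively. The simple group $G_g$ acts faithfully on $\PP(I_g)$.

\begin{thm}[Mukai \cite{MuK3,Mu8,Mu7}]\label{mukai}
Let $g=7,8$, and let $\mathcal F_g$ be the moduli space of primitively polarized K3 surfaces of genus $g$. The assignment $U\mapsto\PP(U)\cap\Sigma_g$ induces birational maps
$$G(g,\Delta_g)/G_g\dashrightarrow\MM_g,\qquad G(g+1,\Delta_g)/G_g\dashrightarrow\mathcal F_g .$$
\end{thm}

\begin{lemm}\label{free}
The group $G_7$ acts generically freely on $G(6,\Delta_7)$ and $G(7,\Delta_7)$. The group $G_8$ acts generically freely on $G(8,\Delta_8)$ and $G(9,\Delta_8)$.
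\end{lemm}
\begin{proof}
Let $U$ be a general point of one of these Grassmannians, and put $Z=\PP(U)\cap\Sigma_g$. Then $Z$ is a canonical curve, a K3 surface, or a set of 12 points in linearly general position in $\PP^5$.

We first check that the stabilizer of $U$ acts faithfully on $Z$. An element fixing $Z$ pointwise acts on $U$ by a scalar. The restriction $I_g\to S^2U^*$ is injective, because $Z$ is a proper linear section of a nondegenerate arithmetically Cohen--Macaulay variety. Hence the element acts by a scalar on $I_g$, and so it is trivial.

A general curve of genus 7 or 8 has no nontrivial automorphisms, and neither does a general polarized K3 surface of genus 8. This leaves only $G(6,\Delta_7)$. Over a dense open subset of this Grassmannian the stabilizers form a finite \'etale group scheme. The stabilizer of $U$ is therefore a subgroup of $\mathfrak S_{12}$ normalized by the monodromy group of the 12 points. These points are a general hyperplane section of a smooth curve, so the monodromy group is $\mathfrak S_{12}$ by the uniform position theorem \cite[Ch.~III]{ACGH}. A nontrivial stabilizer would then contain a 3-cycle. This is impossible, since a projective transformation of $\PP^5$ fixing nine points in linearly general position is the identity.
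\end{proof}

\subsection{Twisted forms}\label{twisted}
Suppose that $G_g$ acts generically freely on $X$, and put $K=\CC(X)^{G_g}$. Let $\mathcal E$ be a vector bundle on $X$ which is linearized for the simply connected cover of $G_g$, with the center acting through a character $\chi$. Then the generic fiber of $\PP(\mathcal E)/G_g\dashrightarrow X/G_g$ is a Severi--Brauer variety over $K$. Its Brauer class depends only on $\chi$, and is additive in $\chi$.

For a central simple $K$-algebra $A$ of degree $d$, we denote by $SB(A)$ and $SB_2(A)$ the associated forms of $\PP^{d-1}$ and of $G(2,d)$. We recall two classical facts \cite{Ro}:
\begin{align}
SB(M_r(A))&\sim SB(A)\times\PP^{(r-1)d},\label{matrix}\\
SB(A)&\sim SB(A^{op}).\label{opposite}
\end{align}
We need one more statement of this type. General results on twisted Grassmannians can be found in \cite{Fl,Ko}. We include a direct proof of the case that we use.

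\begin{lemm}\label{grass}
Let $A=Q\otimes B$, where $Q$ and $B$ are central simple $K$-algebras of degrees $2$ and $3$. Then $SB_2(A)\sim SB(B)\times\PP^6$ over $K$.
\end{lemm}
\begin{proof}
Choose a quadratic \'etale subalgebra $L\subset Q$. Over $\overline K$ the simple $A$-module is $\overline K^2\otimes N$ with $\dim N=3$, and $L$ splits it as $N_1\oplus N_2$. Both planes $\PP(N_i)$ are canonically identified with $\PP(N)=SB(B)_{\overline K}$.

A general 2-dimensional subspace of $N_1\oplus N_2$ projects onto 2-dimensional subspaces $x_i\subset N_i$. These give two lines in $\PP(N)$, which meet in a point. The construction is compatible with the Galois action, so it defines dominant rational maps
$$SB_2(A)\dashrightarrow R_{L/K}\big(SB(B^{op})_L\big)\dashrightarrow SB(B),$$
where $R_{L/K}$ denotes Weil restriction.

The algebra $B$ splits over the function field of $SB(B)$. The generic fiber of the second map is therefore birational to a Weil restriction of $\PP^1$, which is a rational surface.

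Let $K'$ be the function field of the middle variety. The generic fiber of the first map is birational to a form of $G(2,x_1\oplus x_2)$. This form is $SB_2(A')$ for an algebra $A'$ of degree 4 which is Brauer equivalent to $A_{K'}$. Since $B_{K'}$ is split, $A'\simeq M_2(Q_{K'})$, and so $SB_2(A')$ has a $K'$-point. A projective homogeneous variety with a rational point is rational, as its big cell is an affine space. Thus the two generic fibers are rational, of dimensions 2 and 4.
\end{proof}

\section{The proofs}
We first pass from $\MM_g\times\PP^6$ to the two auxiliary quotients. We then compute these by restricting the representations to suitable stabilizers. Throughout, $\UU_k$ denotes the tautological subbundle on $G(k,\Delta_g)$.

\begin{proof}[Proof of Proposition \ref{exchange}]
Let first $g=7$. The flag variety $F(6,7,\Delta_7)$ has two projective bundle structures,
$$\PP(\UU_7^*)=F(6,7,\Delta_7)=\PP(\Delta_7/\UU_6).$$
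The center of $Spin(10)$ acts on $\Delta_7$ by fourth roots of unity, so it acts trivially on $\UU_7\otimes\det\UU_7$. This bundle is thus $G_7$-linearized. Theorem \ref{mukai}, Lemma \ref{free} and the no-name lemma give
$$F(6,7,\Delta_7)/G_7\sim\MM_7\times\PP^6 .$$

Now let $K$ be the function field of $G(6,\Delta_7)/G_7$. By Lemma \ref{free} and subsection \ref{twisted}, the bundles $\UU_6$ and $\Delta_7/\UU_6$ define Brauer equivalent $K$-algebras of degrees 6 and 10. These algebras are therefore $M_3(Q)$ and $M_5(Q)$ for some algebra $Q$ of degree 2. By \eqref{matrix},
$$\PP(\Delta_7/\UU_6)/G_7\sim\big(\PP(\UU_6)/G_7\big)\times\PP^4 .$$
Since $\PP(\UU_6)=F(1,6,\Delta_7)$, this proves the first equivalence.

For $g=8$ we use
$$\PP(\Delta_8/\UU_8)=F(8,9,\Delta_8)=\PP(\UU_9^*).$$
The center of $SL(V)$ acts on $\Delta_8$ by cube roots of unity, so $(\Delta_8/\UU_8)\otimes\det\UU_8$ is $G_8$-linearized. As before,
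$$F(8,9,\Delta_8)/G_8\sim\MM_8\times\PP^6 .$$

Let $K$ now be the function field of $G(9,\Delta_8)/G_8$. The representation $V$ defines a $K$-algebra $A$ of degree 6. Write $A=Q\otimes B$, with factors of degrees 2 and 3. The bundle $\UU_9^*$ defines an algebra of degree 9 with class $-2[A]=[B]$. By \eqref{opposite}, the sign convention for Brauer classes plays no role here. Using \eqref{matrix} and Lemma \ref{grass}, we find that the generic fiber of $\PP(\UU_9^*)/G_8$ over $K$ is birational to
$$SB(B)\times\PP^6\sim SB_2(A).$$
The variety on the right is the generic fiber of $\big(G(9,\Delta_8)\times G(2,V)\big)/G_8$ over $K$. This proves the second equivalence.
\end{proof}

In genus 7 we use the description of triality by the complex octonions $\OO$ (see \cite{Ha}). Let $P\subset Spin(10)$ be the stabilizer of an isotropic line $\CC v$ in the vector representation. A Levi subgroup of $P$ is generated by $Spin(8)$ and a one-dimensional central torus. Under $Spin(8)$ the space $\Delta_7$ is the sum of the two half-spin representations. We can make identifications
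$$\Delta_7=\OO'\oplus\OO'',\qquad \OO'=\OO''=\OO,$$
with the following properties.
\begin{itemize}
\item The unipotent radical of $P$ is $\OO$, and $a\in\OO$ acts by $(x,y)\mapsto(x+ay,y)$.
\item The image $\CC^*$ of the central torus in $PGL(\Delta_7)$ acts by $(x,y)\mapsto(tx,y)$.
\item The equivariant quadratic map $\Delta_7\to\CC^{10}$ sends $(x,0)$ to $n(x)v$, where $n$ is the norm.
\item The stabilizer of $(1,0)$ in $Spin(8)$ is $Spin(7)$, and it acts on $\OO''$ by the spin representation.
\item The stabilizer of $(0,1)$ in this $Spin(7)$ is $\mathbb G_2=\operatorname{Aut}(\OO)$. It acts in the natural way on all three copies of $\OO$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{seven}]
Put $u=(1,0)$. By the third property, the stabilizer of $[u]\in\PP(\Delta_7)$ is contained in $P$. The $P$-orbit of $[u]$ is open in $\PP(\OO')$. The full orbit thus has dimension $8+7=15$, and so it is open. The stabilizer $H$ of $[u]$ in $G_7$ is generated by the images of $\OO$, $\CC^*$ and $Spin(7)$. By the slice method,
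$$F(1,6,\Delta_7)/G_7\sim G\big(5,(\OO'/\CC)\oplus\OO''\big)/H .$$
Projection to $\OO''$ gives an $H$-equivariant rational map from this Grassmannian to $G(5,\OO'')$.

Fix a quaternion subalgebra $\HH\subset\OO$. Its stabilizer in $\mathbb G_2$ is $SO(4)=(SL(A)\times SL(B))/\pm1$, where now $A$ and $B$ are vector spaces of dimension 2. We have
$$\operatorname{Im}\HH=S^2A,\qquad \HH^\perp=A\otimes B .$$
Put $E=(\operatorname{Im}\HH)^\perp=\CC\oplus\HH^\perp\in G(5,\OO'')$. We claim that the stabilizer of $E$ in $Spin(7)$ is $SO(4)\times\{\pm1\}$.

Indeed, $Spin(7)$ is transitive on vectors of norm one. The group $\mathbb G_2$ is transitive on orthonormal pairs in $\operatorname{Im}\OO$, with stabilizer $SL(2)$. Hence $Spin(7)$ is transitive on orthonormal triples, with stabilizer $SL(2)$. It follows that the stabilizer of $E$ is an extension of $O(\operatorname{Im}\HH)$ by $SL(2)$. Its subgroup $SO(4)\times\{\pm1\}$ is already such an extension, which proves the claim.

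The orbit of $E$ has dimension $21-6=15$, so it is open in $G(5,\OO'')$. The element $-1\in Spin(7)$ acts on $\PP(\Delta_7)$ in the same way as $-1\in\CC^*$. The stabilizer of $E$ in $H$ is therefore $\OO\rtimes(SO(4)\times\CC^*)$.

The subspaces projecting isomorphically onto $E$ are the graphs of the elements of $\Hom(E,\OO'/\CC)$. On this space $\CC^*$ acts by homotheties, and $a\in\OO$ acts as the translation by
$$y\mapsto ay \bmod \CC .$$
The resulting linear map $\OO\to\Hom(E,\OO'/\CC)$ is injective. Indeed, if $aE\subset\CC$, then taking $y=1$ gives $a\in\CC$, and taking $y\in\HH^\perp$ gives $a=0$. Let $R$ be its cokernel. We obtain
$$F(1,6,\Delta_7)/G_7\sim R/(SO(4)\times\CC^*).$$
As representations of $SO(4)$ we have
$$E=\CC\oplus(A\otimes B),\qquad \OO'/\CC=S^2A\oplus(A\otimes B),\qquad \OO=\CC\oplus S^2A\oplus(A\otimes B).$$
The Clebsch--Gordan formula then gives
$$R=(A\otimes B)\oplus S^2A\oplus S^2B\oplus(S^2A\otimes S^2B)\oplus(S^3A\otimes B).$$

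The group $SO(4)\times\CC^*$ has an open orbit in the first summand. The stabilizer of a point of this orbit is $SO(3)\times\langle\epsilon\rangle$, where $\epsilon=(-1,-1)$. By the slice method it remains to treat the action of this group on the sum of the other four summands, which has dimension 23.

Under $SO(3)$ both $S^2A$ and $S^2B$ become the standard representation $\CC^3$, and their tensor product contains an invariant line. So we have a direct summand
$$\CC^3\oplus\CC^3\oplus\CC\ni(p,q,z),$$
on which $\epsilon$ acts as $-1$. The action on this summand is generically free: an element fixing $z\neq0$ lies in $SO(3)$, and only the identity of $SO(3)$ fixes two general vectors. The field of invariants is generated by the four independent functions
$$p\cdot p,\quad p\cdot q,\quad q\cdot q,\quad z^2 .$$
We conclude by the no-name lemma.
\end{proof}

In genus 8 we write $S^k$ for the space of binary forms of degree $k$. As in \cite{Ka}, we let $SL(2)$ act on $V$ through a decomposition
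$$V=V_2\oplus V_4,\qquad V_2=S^1,\quad V_4=S^3 .$$
This embeds $PGL(2)$ in $G_8$, and
$$\Delta_8=\textstyle\bigwedge^2V_2\oplus(V_2\otimes V_4)\oplus\bigwedge^2V_4,\qquad V_2\otimes V_4=S^2\oplus S^4,\qquad \bigwedge^2V_4=S^4\oplus\CC .$$
We denote by $W_3\simeq S^2$ the kernel of the multiplication $V_2\otimes V_4\to S^4$. It contains no nonzero decomposable tensor.

\begin{proof}[Proof of Proposition \ref{eight}]
By the slice method our variety is birational to $G(9,\Delta_8)/P$, where $P\subset G_8$ is the stabilizer of $V_2$. The unipotent radical of $P$ is $N=\Hom(V_4,V_2)$. The group $P$ preserves the 9-dimensional space
$$T=\textstyle\bigwedge^2V_2\oplus(V_2\otimes V_4).$$
Hence $W\mapsto W\cap T$ is a $P$-equivariant rational map $G(9,\Delta_8)\dashrightarrow G(3,T)$. We show that the orbit of $W_3$ is open, and we find its stabilizer.

First, the stabilizer of $W_3$ in $PGL(V_2)\times PGL(V_4)$ is $PGL(2)$. To see this it is enough to consider $h\in GL(V_4)$ such that $1\otimes h$ preserves $W_3$. It induces $h'\in GL(S^4)$ with $h'(\ell f)=\ell\, h(f)$ for all $\ell\in S^1$ and $f\in S^3$. So $h'$ preserves each hyperplane $\ell\cdot S^3$. These hyperplanes form a rational normal curve in the dual projective space. It follows that $h'$, and hence $h$, is a scalar.

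Next, $N$ acts on $T$ through the natural isomorphism $N\simeq\Hom(V_2\otimes V_4,\bigwedge^2V_2)$. The stabilizer of $W_3$ in $N$ is thus the annihilator $N_0\simeq S^4$ of $W_3$. Altogether, the stabilizer of $W_3$ in $P$ is
$$N_0\rtimes(PGL(2)\times\CC^*),$$
where $\CC^*$ rescales $V_2$. The orbit has dimension $27-9=18=\dim G(3,T)$, so it is open.

The spaces $W$ with $W\cap T=W_3$ correspond to the graphs of the linear maps $\bigwedge^2V_4\to T/W_3$, that is, to the pairs
$$(\varphi_1,\varphi_2)\in\Hom(\textstyle\bigwedge^2V_4,S^4)\oplus\Hom(\bigwedge^2V_4,\bigwedge^2V_2).$$
The group $PGL(2)\times\CC^*$ acts linearly on this space, with $\CC^*$ of weights 1 and 2 on the two summands. An element $\nu\in N_0$ replaces $\varphi_1$ by $\varphi_1+\partial\nu$, where
$$\partial\nu(a\wedge b)=\nu(a)\,b-\nu(b)\,a\in S^4 .$$
It also changes $\varphi_2$, in a way that we shall not need.

The map $\partial$ is injective. Indeed, if $\nu\neq0$, choose $a$ with $\nu(a)\neq0$ and a nonzero $b\in\ker\nu$. Then $\partial\nu(a\wedge b)=\nu(a)\,b\neq0$.

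Let $R_1$ be a $PGL(2)$-invariant complement to $\partial N_0$ in the first summand, and let $R_2$ be the second summand. Every $N_0$-orbit meets $R_1\oplus R_2$ in exactly one point. Therefore
$$G(9,\Delta_8)/P\sim(R_1\oplus R_2)/(PGL(2)\times\CC^*),$$
where
$$R_1\simeq S^4\otimes S^4=S^8\oplus S^6\oplus S^4\oplus S^2\oplus\CC,\qquad R_2\simeq S^4\oplus\CC .$$
We eliminate $\CC^*$ by setting the coordinate on the trivial summand of $R_1$ equal to 1. This leaves the quotient by $PGL(2)=SO(3)$ of the 30-dimensional representation
$$R=(S^2\oplus S^4)\oplus(S^8\oplus S^6\oplus S^4\oplus\CC).$$

Such quotients are known to be rational by the work of Katsylo and Bogomolov (see \cite{BK}), and here the argument is short. An element of $S^2\oplus S^4$ is a vector together with a traceless symmetric $3\times3$ matrix, so $SO(3)$ acts generically freely on this summand. It also acts generically freely on $S^2\oplus S^2$, with quotient $\CC^3$ given by the three scalar products. Applying the no-name lemma to $R$, and then in two ways to $(S^2\oplus S^4)\oplus(S^2\oplus S^2)$, we get
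$$R/SO(3)\sim\big((S^2\oplus S^4)/SO(3)\big)\times\CC^{22}\sim\big((S^2\oplus S^2)/SO(3)\big)\times\CC^{24}\sim\CC^{27}.\qedhere$$
\end{proof}

\section{Applications to moduli}\label{applications}
By Theorem \ref{main}, the projectivization of any vector bundle of rank at least 7 on a dense open subset of $\MM_7$ or $\MM_8$ is rational. We record two instances.

\begin{cor}
Let $g=7,8$ and $m\geq1$. The moduli space of pairs $(C,D)$, where $C$ is a curve of genus $g$ and $D\in|mK_C|$, is rational. In particular the projectivized Hodge bundles over $\MM_7$ and $\MM_8$ are rational.
\end{cor}
\begin{proof}
Over the locus of curves without automorphisms, the spaces $H^0(C,mK_C)$ form a vector bundle of rank at least $g\geq7$.
\end{proof}

Let $\mathcal P_g$ be the moduli space of pairs $(S,C)$, where $(S,L)\in\mathcal F_g$ and $C\in|L|$.

\begin{cor}
The spaces $\mathcal P_7$ and $\mathcal P_8$ are rational.
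\end{cor}
\begin{proof}
By Theorem \ref{mukai} we have $\mathcal P_g\sim F(g,g+1,\Delta_g)/G_g=\PP(\Delta_g/\UU_g)/G_g$. In both genera the bundle $(\Delta_g/\UU_g)\otimes\det\UU_g$ is $G_g$-linearized. The no-name lemma gives $\mathcal P_7\sim\MM_7\times\PP^8$ and $\mathcal P_8\sim\MM_8\times\PP^6$.
\end{proof}

\begin{rem}
The equivalences of Proposition \ref{exchange} are built along the second projection of the flag varieties, and we have no control of what they do to the fibers over $\MM_g$. For this reason the argument does not allow us to cancel any part of the factor $\PP^6$. Problem \ref{problem} is left open for $0\leq n\leq5$.
\end{rem}

\end{document}
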